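# Sharp thresholds for additively coupled sum-constrained games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and van der Schaar proved that a game in which N players divide budgets among K linearly coupled layers has a unique Nash equilibrium, reached by best responses, if the coupling matrix has spectral radius below 1/2. We replace 1/2 by the positive root γ_K of t + t² + ⋯ + t^{K−1} = 1, and show that no larger constant depending only on K is valid. For uniqueness alone, the optimal constant is γ_{min(N,K)}. Both results extend to nonlinear couplings and to unequal bounds on positive and negative couplings. We also give a necessary and sufficient condition for prescribed coupling bounds to force uniqueness for all utilities.

## 1. The model and previous results

Let N, K ≥ 2. Player n chooses x_n in

$$Y_n=\Big\{y\in\prod_{k=1}^K[l_n^k,u_n^k]:\ \sum_k y^k\le M_n\Big\},\qquad \sum_k l_n^k\le M_n\le\sum_k u_n^k,$$

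and receives

$$U_n(x)=\sum_k h_n^k\big(x_n^k+f_n^k(x_{-n})\big)-g_n(x_{-n}).$$

Each h_n^k: ℝ → ℝ is increasing and strictly concave. An open interval containing all arguments that occur would also do as its domain. This is the model of Su and van der Schaar [1], except that we do not require differentiability. We call a game **smooth** if all h_n^k are C^∞ and all f_n^k are linear. Smooth games satisfy the assumptions of [1].

The best response R_n(x) is unique and lies in X_n = {y ∈ Y_n : Σ_k y^k = M_n}. Put X = ∏X_n and Y = ∏Y_n. All couplings below are continuous, so an equilibrium exists by Brouwer's theorem.

We write x^k = (x_n^k)_n, t⁺ = max(t,0) and t⁻ = max(−t,0). These operations, and all inequalities, are entrywise. The spectral radius is denoted ρ.

For linear couplings f_n^k = Σ_{m≠n} F^k_{nm} x_m^k, let T^max_{nm} = max_k |F^k_{nm}|. For general differentiable couplings, let T̄_{nm} = max_{x,i} Σ_k |∂f_n^k/∂x_m^i|. Both matrices have zero diagonal, and they are the transposes of those in [1].

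The best conditions I know of that hold for arbitrary h_n^k are those of [1]. Each gives uniqueness and linear convergence of parallel and sequential best responses:

- **(C1)** The couplings are linear and ρ(T^max) < 1/2.
- **(C2)** The couplings are linear, all of one sign, and ρ(T^max) < 1.
- **(C4)** ρ(T̄) < 1/2.
- **(C5)** All partial derivatives of the couplings have one sign, and ρ(T̄) < 1.

Other known conditions restrict the utilities. The water-filling results [2, 3, 4] concern logarithms, and conditions (C3) and (C6) of [1] concern logarithms and powers. The later variational-inequality conditions [5, 6, 7] involve bounds on the curvature of the utilities, so they give no positive threshold valid for all h_n^k. For scalar actions without budgets, uniqueness has been characterized by a P-matrix condition [8].

## 2. New results

Let A and B be nonnegative N×N matrices with zero diagonal. Let 𝒢_K(A,B) be the class of K-layer games in which f_n^k is a function of (x_m^k)_{m≠n} on ∏_{m≠n}[l_m^k,u_m^k], with difference quotients in x_m^k lying in [−A_{nm}, B_{nm}].

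Such a game has **type (T,β)**, where 0 ≤ β ≤ 1, if

$$\max(A_{nm},B_{nm})\le T_{nm},\qquad \min(A_{nm},B_{nm})\le\beta T_{nm}\qquad\text{for all }n,m.$$

Games in (C1) have type (T^max,1). Games in (C2) have type (T^max,0).

For r ≥ 2, let γ_r(β) be the unique positive solution of

$$t\,\big(1+\beta t+\dots+(\beta t)^{r-2}\big)=1.$$

Thus γ_2(β) = γ_r(0) = 1. For β > 0, the numbers γ_r(β) decrease strictly to 1/(1+β).

| r | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| γ_r(1) | 1 | 0.6180 | 0.5437 | 0.5188 | 0.5087 |

Call a game **stable** if it has a unique equilibrium and, from every initial profile:

- parallel and sequential best responses converge to it geometrically;
- totally asynchronous best responses converge to it.

"Totally asynchronous" means that every player updates infinitely often, using possibly outdated actions whose time stamps tend to infinity.

**Theorem 1 (optimal constants).**

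(a) A game of type (T,β) with ρ(T) < γ_K(β) is stable. Any κ with ρ(T)/γ_K(β) < κ < 1 is a valid convergence factor per round.

(b) A game of type (T,β) with ρ(T) < γ_{min(N,K)}(β) has a unique equilibrium.

(c) For all N, K, β and all t ≥ γ_{min(N,K)}(β), there is a linearly coupled game of type (T,β) with ρ(T) = t and at least two equilibria. It can be taken smooth if t > γ_{min(N,K)}(β).

Part (a) strictly improves (C1) for every K. It also improves (C2), since the sign may now differ from one ordered pair of players to another.

By (c), the constant in (a) is optimal whenever N ≥ K, and the constant in (b) is always optimal. In particular, the decay of γ_K(1) to 1/2 is unavoidable.

For a particular network one can say more than the spectral radius allows. Suppose ρ(A) < 1. For a set Q of players with complement P, let W_Q be the N×N matrix whose P×Q block is

$$(I-A_{PP})^{-1}B_{PQ}$$

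and whose other entries are zero. For a partition π of the players, put W_π = Σ_{Q∈π} W_Q.

For σ ∈ {±1}^N, obtain A^σ and B^σ by exchanging A_{nm} and B_{nm} whenever σ_n ≠ σ_m. Let W_π^σ be the matrix built from this pair.

**Theorem 2 (exact uniqueness criterion).** Every game in 𝒢_K(A,B) has a unique equilibrium if and only if

$$\rho(A^\sigma)<1\quad\text{and}\quad\rho(W^\sigma_\pi)<1\tag{U}$$

for every σ and every partition π into at most K classes. If K ≥ N, only the partition into singletons needs to be checked.

If (U) fails, there is a linearly coupled counterexample. For every ε > 0 there is then also a smooth counterexample in 𝒢_K((1+ε)A,(1+ε)B).

When only the magnitudes of the couplings are bounded, the criterion is simple.

**Corollary 3.** For K ≥ N, every game in 𝒢_K(T,T) has a unique equilibrium if and only if

$$\rho(T)<1\quad\text{and}\quad\rho(GD^{-1})<2,\qquad\text{where } G=(I-T)^{-1},\ D=\operatorname{diag}(G).\tag{H}$$

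Condition (H) is sufficient for every K.

Best responses can cycle under (H), as Section 8 shows. However, a price adjustment always finds the equilibrium. For λ ∈ ℝ^N, the **priced game** has no budgets, and player n maximizes U_n − λ_n Σ_k x_n^k over its box.

**Theorem 4.** Consider a game in 𝒢_K(T,T), with T satisfying (H). Each priced game has a unique equilibrium x(λ). Starting from any λ, let the players take turns cyclically, with player n changing λ_n so that Σ_k x_n^k(λ) = M_n. This is always possible, and x(λ) converges geometrically to the equilibrium of the original game.

Finally, allow arbitrary C¹ couplings, which may mix layers. Define

$$L_{nm}=\max_{x\in X}\ \max_{i,j}\ \sum_k\Big(\frac{\partial f_n^k}{\partial x_m^i}-\frac{\partial f_n^k}{\partial x_m^j}\Big)^+ .$$

**Theorem 5.** If ρ(L) < 1, the game is stable. Likewise, every game in 𝒢_K(A,B) is stable if ρ(A+B) < 1. For every N and K, neither the constant 1 in ρ(L) < 1 nor the constant 1/2 in (C4) can be increased.

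We always have L ≤ 2T̄, and L ≤ T̄ under the sign assumption of (C5). So the single condition ρ(L) < 1 contains (C1), (C2), (C4) and (C5).

**What remains open.** For N < K and β > 0, the optimal constant for convergence of best responses lies in [γ_K(β), γ_N(β)]. I do not determine it. Section 8 shows that it can be strictly smaller than γ_N(β).

## 3. Three lemmas

We use the following standard Perron–Frobenius facts for a matrix H ≥ 0.

- ρ(H) is monotone in H and has nonnegative left and right eigenvectors.
- If e ≤ He for some nonzero e ≥ 0, then ρ(H) ≥ 1.
- If ρ(H) < κ, there is w > 0 with Hw ≤ κw.

For two profiles x and x′, put

$$\delta=x-x',\qquad v_n=f_n(x'_{-n})-f_n(x_{-n}).$$

In 𝒢_K(A,B), changing one variable at a time gives

$$v^k=E^k\delta^k\quad\text{for some matrices } E^k \text{ with } -B\le E^k\le A.\tag{1}$$

Consequently

$$v_n^+\le\sum_m(A_{nm}\delta_m^++B_{nm}\delta_m^-),\qquad v_n^-\le\sum_m(A_{nm}\delta_m^-+B_{nm}\delta_m^+).\tag{2}$$

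The first lemma is a coordinatewise form of the water-level comparison in [2] and [1, Appendix A].

**Lemma 6.** For arbitrary couplings, y = R_n(x) − R_n(x′) has coordinate sum zero. Moreover, y⁺ ≤ v_n⁺ or y⁻ ≤ v_n⁻.

*Proof.* Both responses exhaust the budget, so the sum is zero.

If both inequalities fail, there are i and j with y^i > max(0,v_n^i) and y^j < min(0,v_n^j). Put ξ = R_n(x) + f_n(x_{−n}), and define ξ′ similarly. Since ξ − ξ′ = y − v_n, we have ξ^i > ξ′^i and ξ^j < ξ′^j.

At R_n(x) it is feasible to move a little resource from layer i to layer j. At R_n(x′) the opposite move is feasible. Writing ∂_± for one-sided derivatives, optimality and strict concavity give

$$\partial_+h_n^j(\xi^j)\le\partial_-h_n^i(\xi^i)<\partial_+h_n^i(\xi'^i)\le\partial_-h_n^j(\xi'^j)<\partial_+h_n^j(\xi^j),$$

a contradiction. ∎

The next lemma is a converse.

**Lemma 7.** Let each f_n be a linear map of x_{−n}. Let δ ≠ 0 satisfy Σ_k δ_n^k = 0 for all n, and put v_n = −f_n(δ_{−n}). Suppose that for each n there is a sign σ_n with

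$$(\sigma_n\delta_n)^+\le(\sigma_nv_n)^+.$$

Then some game with couplings f has both δ⁺ and δ⁻ as equilibria. For each ε > 0, so does some smooth game with couplings (1+ε)f.

*Proof.* Take l_n^k = 0, M_n = Σ_k (δ_n^k)⁺ and u_n^k = M_n + 1. Both profiles exhaust all budgets.

Fix n, and name the two profiles x = (σ_nδ)⁺ and x′ = (σ_nδ)⁻. Put ξ = x_n + f_n(x_{−n}) and ξ′ = x′_n + f_n(x′_{−n}). Then ξ − ξ′ = σ_n(δ_n − v_n). By hypothesis, ξ^k ≤ ξ′^k whenever x_n^k > 0.

Choose h = h_n^k as follows.

- If x_n^k > 0 and ξ^k < ξ′^k, let h′(s) = 2^{(ξ′^k−s)/(ξ′^k−ξ^k)}.
- If x_n^k > 0 and ξ^k = ξ′^k, let h(s) = −exp(ξ^k−s) + min(s−ξ^k, 0). Its superdifferential at ξ^k is [1,2].
- If x_n^k = 0, let h′(s) = exp(η(ξ′^k−s)), with η > 0 so small that h′(ξ^k) ≤ 2.

At x′, the all-ones vector is a supergradient of player n's payoff in its own action. So x′_n is optimal.

At x, there is a supergradient d ≤ 2 with equality on the support of x_n. Every feasible y satisfies d·y ≤ 2M_n = d·x_n. So x_n is optimal.

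Replacing f by (1+ε)f makes ξ^k < ξ′^k whenever x_n^k > 0. The second case then does not occur, and all utilities are exponential. ∎

The last lemma is the standard block-contraction argument [9].

**Lemma 8.** Suppose that, for some norm on ℝ^K and some H ≥ 0 with ρ(H) < κ < 1,

$$\|R_n(x)-R_n(x')\|\le\sum_mH_{nm}\|x_m-x'_m\|\qquad\text{for all } n \text{ and all } x,x'\in X.$$

Then the game is stable, with factor κ per round after the first.

*Proof.* Choose w > 0 with Hw ≤ κw. The map R is a κ-contraction of X in the norm max_n ‖x_n‖/w_n. It therefore has a unique fixed point x*.

Under any of the update schemes, all actions held or used eventually lie in X. Suppose that from some time on they are all within weighted distance Δ of x*. Every subsequent update is then within κΔ. Hence from some later time on, all actions held or used are within κΔ. For parallel and sequential updates this takes one round. ∎

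## 4. Proof of Theorem 1(a)

We replace the ℓ¹ norm used in [1] by an extremal norm, in the spirit of Rota and Strang [10].

Write γ = γ_K(β), and put

$$c_i=\gamma\sum_{j=0}^{K-1-i}(\beta\gamma)^j\quad(1\le i<K),\qquad c_K=0.$$

Then

$$1=c_1\ge c_2\ge\dots\ge c_K=0,\qquad c_i=\gamma(1+\beta c_{i+1})\quad(i<K).\tag{3}$$

For z ∈ ℝ_+^K, let z_{[1]} ≥ ⋯ ≥ z_{[K]} be its ordered entries. Let S_r(z) be the sum of the r largest, with S_0 = 0. Define

$$\Phi(z)=\sum_{i=1}^{K-1}c_iz_{[i]}=\sum_{r=1}^{K-1}(c_r-c_{r+1})S_r(z).$$

The second expression shows that Φ is monotone, subadditive and positively homogeneous. For y ∈ ℝ^K, put

$$\|y\|=\max\{\Phi(y^++\beta y^-),\ \Phi(y^-+\beta y^+)\}.$$

This is a norm. It is symmetric, it is at least ‖y‖_∞, and it is sublinear because t⁺ + βt⁻ = max(t,−βt) is sublinear.

**Lemma 9.** If Σ_k y^k = 0, then γ‖y‖ ≤ min{Φ(y⁺), Φ(y⁻)}.

*Proof.* By symmetry it suffices to prove the bound by Φ(y⁺). Put z = y⁺, and let s be the common coordinate sum of y⁺ and y⁻. Some coordinate of y is nonpositive, so z_{[K]} = 0.

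Let w be either y⁺ + βy⁻ or y⁻ + βy⁺. We claim that

$$S_r(w)\le s+\beta S_{r-1}(z)\qquad(1\le r\le K).\tag{4}$$

Take any r coordinates. If y is positive on all of them, the sum of w over them is at most s.

Otherwise the sum of y⁺ over them is at most S_{r−1}(z), and the sum of y⁻ is at most s. The sum of w is then at most

$$\max\{S_{r-1}(z)+\beta s,\ s+\beta S_{r-1}(z)\}.$$

The second term is the larger, since S_{r−1}(z) ≤ s and β ≤ 1. This proves (4).

Multiply (4) by c_r − c_{r+1} and sum over r < K. Using z_{[K]} = 0 and (3), we get

$$\Phi(w)\le s+\beta\sum_{i=1}^{K-1}c_{i+1}z_{[i]}=\sum_{i=1}^{K-1}(1+\beta c_{i+1})z_{[i]}=\frac{\Phi(z)}{\gamma}.\qquad∎$$

Now consider a game of type (T,β). Each summand in (2) is bounded by T_{nm}(δ_m⁺ + βδ_m⁻) or by T_{nm}(δ_m⁻ + βδ_m⁺). Hence both Φ(v_n⁺) and Φ(v_n⁻) are at most Σ_m T_{nm}‖δ_m‖.

For y = R_n(x) − R_n(x′), Lemmas 9 and 6 give

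$$\gamma\|y\|\le\min\{\Phi(y^+),\Phi(y^-)\}\le\max\{\Phi(v_n^+),\Phi(v_n^-)\}\le\sum_mT_{nm}\|\delta_m\|.$$

Apply Lemma 8 with H = T/γ. ∎

## 5. Uniqueness and sharpness

### Proof of Theorem 2

**Step 1: reduction to inequalities.** We show that some game in 𝒢_K(A,B) has two equilibria if and only if there are σ and z¹,…,z^K ∈ ℝ^N, not all zero, with

$$\sum_kz^k=0,\qquad (z^k)^+\le A^\sigma(z^k)^++B^\sigma(z^k)^-\quad\text{for all }k.\tag{5}$$

Write Σ = diag(σ). Note that −B ≤ E ≤ A is equivalent to −B^σ ≤ ΣEΣ ≤ A^σ.

Given two equilibria with difference δ, Lemma 6 supplies signs with (σ_nδ_n)⁺ ≤ (σ_nv_n)⁺. Put z^k = Σδ^k. By (1), Σv^k = (ΣE^kΣ)z^k, and (5) follows.

Conversely, given (5), set H^k_{nm} = A^σ_{nm} if z_m^k ≥ 0, and H^k_{nm} = −B^σ_{nm} otherwise. Then H^k z^k ≥ (z^k)⁺. Put δ^k = Σz^k, and define the couplings in layer k by

$$f^k(x)=-\Sigma H^k\Sigma\, x^k.$$

These obey the bounds (A,B), and Σv^k = H^k z^k. Lemma 7 gives both the linearly coupled counterexample and the smooth counterexamples.

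It remains to show, for each fixed σ, that (5) has a nonzero solution exactly when (U) fails. We drop the superscript σ.

When ρ(A) < 1 and n ∈ Q, let w(n,Q) be column n of W_Q. Expanding (I − A_{PP})^{−1} as a Neumann series shows that

$$n\in Q'\subseteq Q\quad\Longrightarrow\quad w(n,Q)\le w(n,Q').\tag{6}$$

In particular, the partition into singletons gives the entrywise largest W_π. This justifies the statement about K ≥ N.

**Step 2: a nonzero solution of (5) violates (U).** We may assume ρ(A) < 1. Put Q_k = {n : z_n^k ≤ 0}, with complement P_k. Since the z^k sum to zero, every player belongs to some Q_k.

Restrict (5) to the rows in P_k, move the A-term to the left, and multiply by (I − A_{P_kP_k})^{−1} ≥ 0. This gives

$$(z^k)^+\le\sum_{n\in Q_k}(z_n^k)^-\,w(n,Q_k).$$

Let e = ∑_k (z^k)⁺ = ∑_k (z^k)⁻, which is nonzero. Summing over k gives e ≤ W̄e, where column n of W̄ is a convex combination of the vectors w(n,Q_k) with n ∈ Q_k. The weights are (z_n^k)⁻/e_n, and may be chosen arbitrarily if e_n = 0.

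Hence ρ(W̄) ≥ 1, and there is a nonzero p ≥ 0 with pᵀW̄ ≥ pᵀ.

We now select the best column for each player, as is usual for matrix families with independently chosen columns [11]. For each n, choose k(n) to maximize pᵀw(n,Q_k) among the k with n ∈ Q_k.

The nonempty fibres of n ↦ k(n) form a partition π with at most K classes. The fibre over k is contained in Q_k. By (6),

$$p^{\mathsf T}W_\pi\ge p^{\mathsf T}\bar W\ge p^{\mathsf T}.$$

Thus ρ(W_π) ≥ 1.

**Step 3: a violation of (U) gives a nonzero solution of (5).** If ρ(A) ≥ 1, let e ≥ 0 be a Perron vector of A. Take z¹ = e, z² = −e, and all other z^k zero.

Otherwise μ = ρ(W_π) ≥ 1 for some π = {Q_1,…,Q_r} with r ≤ K. Take a nonzero e ≥ 0 with W_π e = μe. Let e_{Q_k} agree with e on Q_k and vanish elsewhere. Put

$$z^k=\mu^{-1}W_{Q_k}e-e_{Q_k}\quad(k\le r),\qquad z^k=0\quad(k>r).$$

These vectors sum to zero. The two terms defining z^k have disjoint supports, so they are its positive and negative parts. In particular, the z^k are not all zero.

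In the rows outside Q_k, the definition of W_{Q_k} gives

$$(z^k)^+=A(z^k)^++\mu^{-1}B(z^k)^-.$$

In the rows inside Q_k, we have (z^k)⁺ = 0. Since μ ≥ 1, (5) holds. ∎

### Proof of Corollary 3

For A = B = T, the signs σ have no effect. Let W be the matrix W_π for the partition into singletons.

Let P be the complement of {n}. The identity G = I + TG gives G_{Pn} = T_{PP}G_{Pn} + T_{Pn}G_{nn}. Hence W_{mn} = G_{mn}/G_{nn} for m ≠ n, that is,

$$W=GD^{-1}-I.\tag{7}$$

Since W ≥ 0, we have ρ(GD^{−1}) = 1 + ρ(W). Apply Theorem 2 and (6). ∎

### Proof of Theorem 1(b)

For N ≥ K, this follows from (a). Let N < K, and suppose a game in 𝒢_K(A,B) of type (T,β) has two equilibria. Then (U) fails.

Every partition of the players has at most N classes, so (U) also fails with N layers in place of K. By Theorem 2, some game in 𝒢_N(A,B) has two equilibria. Part (a), applied to that game, gives ρ(T) ≥ γ_N(β). ∎

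### Proof of Theorem 1(c)

Let r = min(N,K). Let C be the adjacency matrix of a directed cycle on players 1,…,r, with any other players isolated. Take T = tC, A = βT, B = T and σ = (1,…,1). Then ρ(T) = t.

If βt ≥ 1, then ρ(A) ≥ 1 and (U) fails. Otherwise choose a partition π into r classes that separates players 1,…,r. Following the cycle gives

$$W_\pi=\sum_{j=1}^{r-1}\beta^{j-1}t^jC^j,\qquad \rho(W_\pi)=t\sum_{j=0}^{r-2}(\beta t)^j.$$

Thus (U) fails whenever t ≥ γ_r(β), and Theorem 2 supplies the game.

For t > γ_r(β), start from the cycle with weight γ_r(β), and use the smooth counterexample with 1 + ε = t/γ_r(β). ∎

## 6. Proof of Theorem 4

**The iteration is well defined.** Let I_n^k be a compact interval containing all values of x_n^k + f_n^k on the boxes. Let ψ_n^k(a) maximize h_n^k(s) − as over s ∈ I_n^k. This function is continuous and nonincreasing. It equals the right endpoint of I_n^k for a ≤ 0, and the left endpoint for large a.

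Equilibria of the priced game are the solutions of

$$x_n^k=\Pi_n^k\big(\psi_n^k(\lambda_n)-f_n^k(x^k_{-n})\big),\tag{8}$$

where Π_n^k is the projection onto [l_n^k,u_n^k]. Since ρ(T) < 1, the right side is a contraction in a weighted maximum norm, uniformly in λ. So x(λ) is unique and continuous.

Put d_n(λ) = ∑_k x_n^k(λ) − M_n. This is nonnegative for λ_n ≤ 0 and nonpositive for large λ_n. By continuity, player n can make it zero.

**One turn.** Let δ be the change in x(λ) during player n's turn. For m ≠ n, (8) gives |δ_m^k| ≤ (T|δ^k|)_m. With W as in (7), it follows that

$$|\delta_m^k|\le W_{mn}|\delta_n^k|\qquad(m\ne n).\tag{9}$$

If λ_n was raised, (8) and (9) give

$$(\delta_n^k)^+\le\sum_{m\ne n}T_{nm}W_{mn}|\delta_n^k|=\Big(1-\frac1{G_{nn}}\Big)|\delta_n^k|.$$

So δ_n^k ≤ 0 for every k. Symmetrically, δ_n ≥ 0 if λ_n was lowered. Therefore, with d_n evaluated just before the turn,

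$$\|\delta_n\|_1=|d_n|,\qquad \|\delta_m\|_1\le W_{mn}|d_n|\quad(m\ne n).\tag{10}$$

**One round.** By (H), we can choose κ with ρ(W) < κ < 1 and p > 0 with pᵀW ≤ κpᵀ. Let V and V′ be the values of ∑_m p_m|d_m| before and after a round. Let a_n = p_n|d_n| just before player n's turn, and put a = ∑_n a_n.

By (10), that turn sets d_n to zero and changes the other d_m by a p-weighted total of at most κa_n. Hence

$$V'\le V-(1-\kappa)a.$$

Each d_m is zero at some moment of the round, so also V′ ≤ κa. Adding κ times the first inequality to 1−κ times the second gives V′ ≤ κV.

By (10), the total movement during the round, in the norm ∑_m p_m‖x_m‖_1, is at most 2a ≤ 2V/(1−κ). So the profiles converge geometrically to some x* ∈ X.

**The limit.** Truncating the prices to a sufficiently large fixed compact interval does not change x(λ). By compactness and continuity, x* = x(λ*) for some λ*.

The price term is constant on X_n, so x*_n maximizes U_n(·, x*_{−n}) over X_n. Since best responses lie in X_n, the profile x* is the equilibrium. ∎

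## 7. Proof of Theorem 5

For a vector y with coordinate sum zero, put

$$\nu(y)=\tfrac12\|y\|_1=\sum_k(y^k)^+=\sum_k(y^k)^-.$$

We use the decomposition behind Dobrushin's ergodicity coefficient. If y ≠ 0 and a matrix J has columns J_i, then

$$Jy=\sum_{i,j}\frac{(y^i)^+(y^j)^-}{\nu(y)}\,(J_i-J_j).$$

The coefficients are nonnegative and sum to ν(y). So for J = ∂f_n/∂x_m at a point of X, the coordinate sums of (Jy)⁺ and (Jy)⁻ are both at most L_{nm}ν(y).

Let x, x′ ∈ X. Integrating along the segment between them shows that the coordinate sums of v_n⁺ and v_n⁻ are at most ∑_m L_{nm}ν(δ_m). Lemma 6 now gives

$$\nu\big(R_n(x)-R_n(x')\big)\le\sum_mL_{nm}\,\nu(\delta_m).$$

In 𝒢_K(A,B), summing (2) over k gives the same inequality with A + B in place of L. Lemma 8 proves both stability claims.

For sharpness, let f_n¹ = −t(x_m¹ − x_m²) for {n,m} = {1,2}, and let all other couplings vanish. Then ρ(T̄) = t and ρ(L) = 2t.

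Take δ_1 = δ_2 = (1,−1,0,…,0), and δ_n = 0 for n > 2. At t = 1/2 we have v_n = δ_n⁺ for all n. Lemma 7 therefore gives a smooth game with two equilibria for every t > 1/2. ∎

## 8. Examples

**Two equilibria at spectral radius 2/3.** Let N = K = 3, with indices modulo 3, boxes [0,8] and budgets 8. Put

$$f_n^n=0,\qquad f_n^{n-1}=\tfrac23x_{n-1}^{n-1},\qquad f_n^{n-2}=-\tfrac23x_{n-1}^{n-2}.$$

List player n's layers in the order (n, n−1, n−2). If everyone plays (8,0,0), the arguments of the utilities are (8, 16/3, 0). If everyone plays (0,5,3), they are (0, 5, −1/3), which is strictly smaller in each coordinate.

Choose exponential utilities with derivative 1 at the first arguments and 2 at the second. Both profiles are then equilibria.

**A gain that persists in large networks.** Let T be an undirected star with all weights s, so that ρ(T) = s√(N−1). Assume ρ(T) < 1, and put b = 1 − (N−2)s².

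In W, the hub's column has entry s at every leaf. A leaf's column has s/b at the hub and s²/b at every other leaf. Hence ρ(W) < 1 exactly when (2N−3)s² < b. Condition (H) becomes

$$\rho(T)<\sqrt{\frac{N-1}{3N-5}}.$$

This threshold exceeds 1/√3 ≈ 0.577 for every N, and it is valid for every K.

**Uniqueness without convergence of best responses.** Let N = 2 and K = 3, with boxes [−5,5] and budgets 0. Put

$$f_1(x_2)=\tfrac45(x_2^1,-x_2^2,x_2^3),\qquad f_2(x_1)=\tfrac45(x_1^1,x_1^2,-x_1^3).$$

Here ρ(T^max) = 4/5. By Theorem 1(b) and Corollary 3, the equilibrium is unique and (H) holds.

For j modulo 3, define x(j) by the table below, and put ξ_n(j) = x_n(j) + f_n(x_{−n}(j−1)).

| j | x_1(j) | x_2(j) | ξ_1(j) | ξ_2(j) |
|---|---|---|---|---|
| 0 | (3, −3, 0) | (3, 0, −3) | (3.8, 0.2, 2.4) | (3.8, 2.4, 0.2) |
| 1 | (−4, 0, 4) | (−4, 4, 0) | (−1.6, 0, 1.6) | (−1.6, 1.6, 0) |
| 2 | (1, 3, −4) | (1, −4, 3) | (−2.2, −0.2, −4) | (−2.2, −4, −0.2) |

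Every coordinate of ξ_n(j) decreases strictly down the table. So there are smooth, increasing, strictly concave h_n^k with derivative j+1 at ξ_n^k(j), for j = 0, 1, 2.

Against x(j−1), the action x_n(j) exhausts the budget and equalizes marginal utilities. It is therefore the best response. Both parallel and sequential best responses cycle. Thus K cannot be replaced by min(N,K) in Theorem 1(a).

## References

1. Y. Su and M. van der Schaar, *Structural solutions for additively coupled sum constrained games*, arXiv:1005.0880, 2010.
2. R. Cendrillon, J. Huang, M. Chiang and M. Moonen, *Autonomous spectrum balancing for digital subscriber lines*, IEEE Trans. Signal Process. 55, 2007.
3. Z.-Q. Luo and J.-S. Pang, *Analysis of iterative waterfilling algorithm for multiuser power control in digital subscriber lines*, EURASIP J. Appl. Signal Process., 2006.
4. G. Scutari, D. P. Palomar and S. Barbarossa, *Optimal linear precoding strategies for wideband non-cooperative systems based on game theory, Part II: Algorithms*, IEEE Trans. Signal Process. 56, 2008.
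5. S. Parsaeefard, A. R. Sharafat and M. van der Schaar, *Robust additively coupled games*, arXiv:1103.4868.
6. G. Scutari, F. Facchinei, J.-S. Pang and D. P. Palomar, *Real and complex monotone communication games*, IEEE Trans. Inform. Theory 60, 2014.
7. F. Parise and A. Ozdaglar, *A variational inequality framework for network games: Existence, uniqueness, convergence and sensitivity analysis*, arXiv:1712.08277.
8. P. Naghizadeh and M. Liu, *Provision of public goods on networks: On existence, uniqueness, and centralities*, arXiv:1604.08910.
9. D. P. Bertsekas and J. N. Tsitsiklis, *Parallel and Distributed Computation: Numerical Methods*, Prentice Hall, 1989.
10. G.-C. Rota and G. Strang, *A note on the joint spectral radius*, Indag. Math. 22, 1960.
11. V. D. Blondel and Yu. Nesterov, *Polynomial-time computation of the joint spectral radius for some sets of nonnegative matrices*, SIAM J. Matrix Anal. Appl. 31, 2009.
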